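\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand\A{\mathrm{A}} \newcommand\Sy{\mathrm{S}}
\newcommand\Aut{\mathrm{Aut}} \newcommand\Out{\mathrm{Out}} \newcommand\End{\mathrm{End}}
\newcommand\GL{\mathrm{GL}} \newcommand\SL{\mathrm{SL}} \newcommand\PSL{\mathrm{PSL}} \newcommand\GaL{\mathrm{\Gamma L}}
\newcommand\Sp{\mathrm{Sp}} \newcommand\PSp{\mathrm{PSp}} \newcommand\PSU{\mathrm{PSU}} \newcommand\GU{\mathrm{GU}}
\newcommand\POm{\mathrm{P\Omega}} \newcommand\G{\mathrm{G}} \newcommand\bbF{\mathbb{F}}
\newcommand\Cen{\mathbf{C}} \newcommand\Nor{\mathbf{N}} \newcommand\Z{\mathbf{Z}} \newcommand\bfO{\mathbf{O}}
\newcommand\Cos{\mathrm{Cos}} \newcommand\K{\mathsf{K}}
\def\Ga{\Gamma} \def\a{\alpha} \def\b{\beta} \def\s{\sigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

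\begin{document}

\title[Vertex-transitive simple groups]{2-Arc-transitive graphs with a vertex-transitive simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a finite simple group of automorphisms of a connected $2$-arc-transitive graph, and suppose that $T$ is transitive on the vertices. We prove that, with finitely many exceptions, $T$ is normal in the full automorphism group unless the graph is complete or $T=\A_n$ has normal closure $\A_{n+1}$ or $\A_{n+2}$. Nothing is assumed about the valency, the vertex stabilizer in $T$, or the local action of $T$. As a consequence, the automorphism groups of these graphs, and the isomorphisms between them, can be read off from $T$ whenever $T$ is large and not alternating and the graphs are not complete.
\end{abstract}

\maketitle

\section{Introduction}

Groups and graphs in this paper are finite, and graphs have no loops or multiple edges. A \emph{$2$-arc} of a graph $\Ga$ is a walk $(\a,\b,\gamma)$ with $\a\ne\gamma$. Given $G\le\Aut(\Ga)$, we call $\Ga$ \emph{$(G,2)$-arc-transitive} if $G$ is transitive on vertices and on $2$-arcs, and we omit $G$ when $G=\Aut(\Ga)$. A permutation group is \emph{quasiprimitive} if its nontrivial normal subgroups are all transitive.

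Praeger \cite{Pr93} showed that every connected nonbipartite $2$-arc-transitive graph covers one with a quasiprimitive $2$-arc-transitive group. Since then many examples have been built as coset graphs of a simple group $T$. Such a construction exhibits $T$ but says little about $\Aut(\Ga)$, and Praeger \cite{Pr97} asked how far $\Aut(\Ga)$ can depart from a given quasiprimitive subgroup. Fang, Havas and Praeger \cite{FHP} studied this when the subgroup is almost simple with socle $T$ and is locally primitive. Their structure theorem leaves two ways in which $T$ may fail to be normal: it may lie in a larger simple group, or it may act faithfully on an elementary abelian normal subgroup of $\Aut(\Ga)$.

The same two difficulties arise for Cayley graphs, where $T$ is regular; see Fang, Praeger and Wang \cite{FPW}. They have been overcome for small or prime valency, in some cases under further hypotheses \cite{DF,DFZ,XFWX,YFZC}. Fang, Ma and Wang \cite{FMW} obtained, for each valency satisfying the Weiss conjecture, a finite list of simple groups outside which locally primitive Cayley graphs are normal. For arbitrary valency, Pan, Xia and Yin \cite{PXY} treated $T=\A_n$. They determined the quasiprimitive overgroups, and described normal quotients in the other cases. Normal quotients of Cayley graphs on direct powers of a simple group are studied in \cite{DLY}. All of this work leads to the following problem.

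\vskip0.1in
\noindent{\bf Problem A.} Decide when a vertex-transitive simple group of automorphisms of a connected $2$-arc-transitive graph is normal in the full automorphism group.
\vskip0.1in

We solve Problem A for all but finitely many simple groups.

\begin{theorem}\label{main}
There is an absolute constant $c_0$ with the following property. Let $\Ga$ be a connected $2$-arc-transitive graph with a vertex $\a$, and let $T\le\Aut(\Ga)$ be a vertex-transitive nonabelian simple group with $|T|>c_0$. Then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $T$ is normal in $\Aut(\Ga)$;
\item $\Ga$ is complete;
\item $T=\A_n$ lies in a normal subgroup $N=\A_{n+k}$ of $\Aut(\Ga)$, where $k\in\{1,2\}$ and $N_\a$ is $k$-transitive on $n+k$ points.
\end{enumerate}
\end{theorem}

Both values of $k$ occur infinitely often. Indeed, Pan, Xia and Yin \cite{PXY} constructed $(\A_{q^2},2)$-arc-transitive Cayley graphs on $\A_{q^2-2}$ for all prime powers $q\equiv3\pmod4$, and $\A_{q^2-1}$ is also vertex-transitive on these graphs. Some bound on $|T|$ is needed, as the nonnormal tetravalent Cayley graphs on $\mathrm M_{11}$ in \cite{FWZ} show. We do not compute $c_0$ or list the exceptions. The proof uses the classification of finite simple groups, but no new machine computation.

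\begin{corollary}\label{cor1}
In Theorem~$\ref{main}$, suppose that $T$ is not alternating and $\Ga$ is not complete. Let $C$ be the centralizer of $T$ in $\Aut(\Ga)$. Then the following hold:
\begin{enumerate}[\rm(a)]
\item $\Aut(\Ga)/(T\times C)$ embeds in $\Out(T)$, and $C$ embeds in $\Nor_T(T_\a)/T_\a$;
\item $\Aut(\Ga)$ is quasiprimitive if and only if $C=1$, in which case it is almost simple with socle $T$;
\item $T$ is the only vertex-transitive nonabelian simple subgroup of $\Aut(\Ga)$ of order greater than $c_0$.
\end{enumerate}
\end{corollary}

For a proper subgroup $X$ of $T$ and an inverse-closed union $D\subseteq T\setminus X$ of double cosets of $X$, the graph $\Cos(T,X,D)$ has the right cosets of $X$ as vertices, with $Xx$ and $Xy$ adjacent when $yx^{-1}\in D$.

\begin{corollary}\label{cor2}
Let $T$ be a nonabelian simple group of order greater than $c_0$ that is not alternating. Two connected, noncomplete, $2$-arc-transitive graphs $\Cos(T,X_1,D_1)$ and $\Cos(T,X_2,D_2)$ are isomorphic if and only if an automorphism of $T$ maps $(X_1,D_1)$ to $(X_2,D_2)$.
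\end{corollary}

Section~\ref{s2} collects the results that we quote. In Section~\ref{s3} we treat quasiprimitive groups, where the main task is to exclude a larger socle of Lie type. In Section~\ref{s4} we lift the result to $\Aut(\Ga)$ and show that $T$ cannot act nontrivially on a normal solvable subgroup. The passage to a normal quotient and its chief factors follows \cite{FHP,FPW,PXY}. The corollaries are proved in Section~\ref{s5}.

\section{Preliminaries}\label{s2}

The letter $c$ denotes absolute constants, and \emph{large} means larger than a suitable absolute constant. We write $X^{(\infty)}$ for the solvable residual of a group $X$, and $F^*(X)$ for its generalized Fitting subgroup. A \emph{primitive prime divisor} of $p^e-1$ is a prime modulo which $p$ has order $e$. By Zsigmondy's theorem one exists if $e\ge3$ and $p^e\ne64$.

\subsection{Vertex stabilizers}

Let $\Ga$ be a connected $(G,2)$-arc-transitive graph of valency $d\ge3$, and let $(\a,\b)$ be an arc. Let $G_\a^{[1]}$ be the kernel of $G_\a$ on the neighborhood $\Ga(\a)$. Put $G_{\a\b}^{[1]}=G_\a^{[1]}\cap G_\b^{[1]}$ and $H=G_{\a\b}^{\Ga(\a)}$. The following is due to Weiss \cite{We} and Trofimov \cite{Tr}.

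\begin{theorem}\label{WT}
Suppose that $G_{\a\b}^{[1]}\ne1$. Then $G_\a^{\Ga(\a)}\trianglerighteq\PSL_a(s)$ with $d=(s^a-1)/(s-1)$, where $s$ is a power of a prime $\ell$. Moreover, $G_{\a\b}^{[1]}$ and $Q=F^*(G_\a)$ are $\ell$-groups, and $\log|G_\a|\le c(\log d)^2$. If $d$ is large, then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $Q$ is abelian;
\item $Q$ and $G_\a^{(\infty)}$ are the unipotent radical and solvable residual of a maximal parabolic subgroup of $\G_2(s)$, with $(a,\ell,|Q|)=(2,3,s^5)$, or of $\mathrm F_4(s)$, with $(a,\ell,|Q|)=(3,2,s^{20})$.
\end{enumerate}
\end{theorem}

In case (b), the arc stabilizer corresponds to the intersection of two parabolic subgroups interchanged by a graph automorphism. Let $g$ reverse $(\a,\b)$, and put $P=QQ^g$. We use three consequences of the Chevalley commutator relations:
\begin{itemize}
\item $P'=Q\cap Q^g$;
\item $|Q:Q'|=s^4$ in the $\G_2$ case;
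\item the stabilizer of $\b$ in the normal closure of $Q^g$ in $G_\a$ has an element centralizing exactly one of $P/Q$ and $P/Q^g$.
\end{itemize}
For the last of these, use the central involution of the Levi subgroup $\SL_2(s)$ in the $\G_2$ case, and a subgroup $\SL_2(s)$ of $\SL_3(s)$ in the $\mathrm F_4$ case.

In general $G_\a^{[1]}/G_{\a\b}^{[1]}$ is isomorphic to a normal subgroup of $H$. So $|G_\a|$ is bounded in terms of $d$. Also, a $2$-transitive group and its point stabilizer each have at most one nonabelian composition factor. Hence
\begin{equation}\label{chief}
\text{every nonabelian chief factor of $G_\a$ is simple.}
\end{equation}

\begin{lemma}\label{types}
Let $N$ be a vertex-transitive normal subgroup of $G$ with $K=N_\a\ne1$, and put $K^{[1]}=K\cap G_\a^{[1]}$. Then $N=\langle K,g\rangle$ for some $g$ that reverses $(\a,\b)$. No nontrivial subgroup of $K_\b$ is normalized by both $K$ and $g$, and every prime divisor of $|K|$ divides $|K^{\Ga(\a)}|$. If $d$ is large, then $K$ has one of the following types.
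\begin{enumerate}[\rm(I)]
\item $G_{\a\b}^{[1]}=1$ and $K=E{:}K_\b$, where $E=\bfO_\ell(K)$ is elementary abelian and regular on $\Ga(\a)$, and $G_\a$ is transitive on $E\setminus\{1\}$.
\item $G_{\a\b}^{[1]}=1$, and $K$ has a quasisimple normal subgroup $Y$ that centralizes $K^{[1]}$ and induces $\A_d$, $\Sp_{2a}(2)$, $\PSL_a(s)$, $\PSU_3(s)$, $\mathrm{Sz}(s)$ or $\mathrm{Ree}(s)$ in a $2$-transitive action on $\Ga(\a)$.
\item Theorem~$\ref{WT}$ applies, $O=F^*(K)$ is an $\ell$-subgroup of $K^{[1]}$, and $O^g$ induces the group $\bfO_\ell(H)$ of order $s^{a-1}$ on $\Ga(\a)$. If $O$ is nonabelian, then $O=Q$.
\end{enumerate}
If $Y$ induces $\A_d$, then $K$ embeds in $\Sy_d\times\Sy_{d-1}$. In all other cases $\log|K|\le c(\log d)^2$.
\end{lemma}

\begin{proof}
By connectivity $K$ is nontrivial, hence transitive, on $\Ga(\a)$. So $N$ is arc-transitive and $N=\langle K,g\rangle$. A subgroup of $K_\b$ normalized by $K$ and $g$ is normal in $N$, and so is trivial. If a prime $r$ does not divide $|K^{\Ga(\a)}|$, then the $r$-elements of $K$ generate such a subgroup.

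Suppose that $G_{\a\b}^{[1]}=1$. Then $G_\a^{[1]}$ and $G_\b^{[1]}$ commute, so $\Cen_{G_\a}(G_\a^{[1]})$ acts nontrivially on $\Ga(\a)$. The preimage in this centralizer of the socle of $G_\a^{\Ga(\a)}$ is a central extension $X$ of that socle. If the socle is nonabelian, then $Y=X'$ lies in $K$, and we have (II).

If the socle is an $\ell$-group, then $\bfO_\ell(H)=1$ and so $\bfO_\ell(G_\a^{[1]})=1$. The Sylow $\ell$-subgroup $E$ of $X$ is therefore regular and equal to $\bfO_\ell(G_\a)$. If $E\not\le K$, then $K$ centralizes $E$. Then $K^{\Ga(\a)}$ is an $\ell$-group, so $K$ is one too, and $K\le E$, which is absurd. This gives (I).

Now let $G_{\a\b}^{[1]}\ne1$ and $O=K\cap Q$. As $O^g\ne O$, the group $O^g$ is nontrivial on $\Ga(\a)$. It therefore induces the minimal normal subgroup $\bfO_\ell(H)$ of $H$. In case (b) of Theorem~\ref{WT} this gives $P=OO^gP'$, whence $P=OO^g$ and $Q=O(Q\cap O^g)=O$.

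The bounds on $K$ follow from Theorem~\ref{WT} and the list of $2$-transitive groups.
\end{proof}

\subsection{Simple groups and their modules}

Let $m(X)$ be the least index of a proper subgroup of a simple group $X$. We use the following known facts.

\begin{enumerate}[(S1)]
\item If $X$ is of Lie type in characteristic $p$, then $\log|X|\le c(\log m(X))^2$, and $\Aut(X)$ has a faithful $\bbF_p$-module of dimension at most $c(\log|X|)^2$. See \cite[Chapter 5]{KL}.
\item Let a linear group of degree $n$ in characteristic $p$ have a large composition factor $X$. Then $n\ge m-2$ if $X=\A_m$, and $n\ge m(X)^{1/c}$ if $X$ is of Lie type in a characteristic other than $p$. See \cite{FT,LS} and \cite[\S5.3]{KL}.
\item A subgroup of index $p^b>1$ in a large nonabelian simple group is a point stabilizer in $\A_{p^b}$, or a point or hyperplane stabilizer in $\PSL_a(s)$ with $p^b=(s^a-1)/(s-1)$. See \cite{Gu}.
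\item (Hering; see \cite[Appendix 1]{Li}.) Let $X$ be a linear group that is transitive on the nonzero vectors of a large finite space $W$. Then $W=F^a$ and $X\le\GaL_a(F)$ for some field $F$. Either $a=1$, or $X$ has a normal subgroup $\SL_a(F)$, $\Sp_a(F)$ or $\G_2(F)$, the last with $a=6$ and $|F|$ even.
\item There is a constant $a_0$ such that the following hold for $a>a_0$. Every $\bbF_p\SL_a(s)$-module of order at most $s^{5a/2}$, where $p\mid s$, is a direct sum of natural, dual and trivial modules. Every nontrivial irreducible $\bbF_2\Sp_{2a}(2)$-module of order at most $2^{4a}$ is natural. The first cohomology of this natural module has order $2$ for $\Sp_{2a}(2)$, and is zero for $\Omega_{2a}^\pm(2)$. Also, for odd $s$ and all $a\ge2$, the first cohomology of the natural module for $\SL_a(s)$ is zero. See \cite[\S5.4]{KL} and \cite{Be,JP}.
\end{enumerate}

We fix $a_0$ from now on, taking it large.

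\begin{lemma}\label{stein}
Let $Y$ be quasisimple, with $Y/\Z(Y)$ one of $\PSL_a(s)$, $\PSU_3(s)$, $\mathrm{Sz}(s)$ and $\mathrm{Ree}(s)$ in characteristic $p$. Let $P$ be a point stabilizer in its natural $2$-transitive action. If $M$ is an $\bbF_pY$-module of dimension less than $s$, then $\Cen_M(P)=\Cen_M(Y)$.
\end{lemma}

\begin{proof}
A vector fixed by $P$ generates a quotient of the permutation module. In rank one, that module is the sum of the trivial module and the Steinberg module, and the latter is irreducible of dimension at least $s$. For $\PSL_a(s)$ apply this to a subgroup $\SL_2(s)$ that meets $P$ in a Borel subgroup, noting that $P$ is maximal in $Y$.
\end{proof}

\subsection{Factorizations}

The next proposition is read off from the infinite families of maximal factorizations in \cite[Theorem A]{LPS} and from \cite{HLS}. We only use that $|K|$ is divisible by the index of a maximal overgroup of $T$.

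\begin{proposition}\label{fact}
Let $L=TK$ be a large simple group of Lie type over $\bbF_q$, where $q=p^f$, the subgroups $T$ and $K$ are proper, and $T$ is nonabelian simple.
\begin{enumerate}[\rm(a)]
\item Suppose that $L$ is classical and its natural module $V$ has large dimension. Then there is $e$ with $p^e\ge|V|^{2/5}$, and with $p^e\ge|V|^{1/2}$ if $p=2$, such that $|K|$ is divisible by the full contribution of the primitive prime divisors to $p^e-1$.
\item Suppose that $K$ lies in a maximal parabolic subgroup $\Pi$. Then, up to automorphisms and isomorphisms of $L$, one of the following holds.
\begin{enumerate}
\item[\rm(b.1)] $\Pi$ fixes a singular $1$-space, $L$ is in Table~$\ref{tab}$, and $|K|$ is divisible by a primitive prime divisor of $p^{fj}-1$.
\item[\rm(b.2)] $L$ is $\PSU_{2m}(q)$ with $m\ge2$, or $\Sp_{2m}(q)$ with $q$ even and $m\ge2$, or $\Omega_{2m+1}(q)$ with $q$ odd and $m\ge2$, or $\POm_{2m}^+(q)$ with $m\ge5$. The group $\Pi$ fixes a totally singular $m$-space. The group $T$ fixes a nonsingular vector or, in the symplectic case, a quadratic form of minus type.
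\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{table}[ht]
\[
\begin{array}{lll}\hline
L&\text{Type of an overgroup of $T$}&j\\ \hline
\PSL_n(q),\ n\ge4&\GL_{n/b}(q^b),\ \Sp_n(q)&n-1\\
\PSp_{2m}(q),\ q\text{ odd},\ m\ge3&\Sp_{2m/b}(q^b)&2m-2\\
\Omega_{2m+1}(q),\ q\text{ even},\ m\ge3&\Sp_{2m/b}(q^b),\ \G_2(q)\ (m=3)&2m-2\\
\Omega_7(q),\ q\text{ odd}&\G_2(q)&4\\
\POm_{2m}^-(q),\ m\ge5\text{ odd}&\GU_m(q)&2m-2\\
\POm_{2m}^+(q),\ m\ge4\text{ even}&\GU_m(q),\ \mathrm{Spin}_7(q)\ (m=4)&2m-4\\ \hline
\end{array}
\]
\caption{Simple subgroups transitive on singular $1$-spaces}\label{tab}
\end{table}

\section{Vertex-quasiprimitive case}\label{s3}

\begin{proposition}\label{qp}
Let $\Ga$ be a connected $(G,2)$-arc-transitive graph. Suppose that $G$ is quasiprimitive and contains a large vertex-transitive nonabelian simple group $T$. Then $G$ is almost simple, and its socle $L$ satisfies one of the following:
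\begin{enumerate}[\rm(a)]
\item $L=T$;
\item $L=\A_m$ and $\Ga=\K_m$;
\item $T=\A_n$ and $L=\A_{n+k}$ with $k\in\{1,2\}$.
\end{enumerate}
\end{proposition}

We keep these hypotheses throughout the section.

\begin{lemma}
The group $G$ is almost simple.
\end{lemma}

\begin{proof}
By \cite{Pr93}, $G$ is of affine, almost simple, twisted wreath or product action type. If $G$ is affine of degree $p^b$, then $T$ embeds in $\GL_b(p)$, contrary to (S2) and (S3).

Suppose that the socle is $B=L_1\times\dots\times L_k$ with $k\ge2$ and the $L_i$ isomorphic and nonabelian simple. The degree divides $|T|$ and is divisible by $r^k$ for some prime $r$. Since $r^k\nmid k!$, the group $T$ normalizes each $L_i$, and so $T\le B$ by Schreier's conjecture. Thus $|T|\le|L_1|$, which excludes twisted wreath type.

Let $B_i<L_i$ be the projection of $B_\a$. Then $T$ is transitive on the product of the coset spaces $[L_i:B_i]$. Let $T_i$ be its stabilizer in the $i$th coordinate. By \cite[Theorem 1.1 and \S5]{BPS}, we have $k=2$, and $(T,T_i)$ is $(\Sp_4(q),\Sp_2(q^2).2)$ or $(\POm_8^+(q),\Omega_7(q))$. As $|B:B_\a|\le|T|$,
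\[
|B_1:B_\a\cap L_1|=|B_1\times B_2:B_\a|\le|T_1\cap T_2|<|T_1|.
\]
So the normal subgroup $B_\a\cap L_1$ of $B_1$ meets the projection of $T_1$ nontrivially, and is therefore nonsolvable. But $G_\a$ interchanges $B_\a\cap L_1$ and $B_\a\cap L_2$, contradicting \eqref{chief}.
\end{proof}

By Schreier's conjecture $T\le L$. Assume from now on that $T\ne L$, and put $K=L_\a$. Then $L=TK$ and $|K|\ge|L:T|\ge m(L)$, so $d$ is large. Choose $g$ as in Lemma~\ref{types}, so that $L=\langle K,g\rangle$.

\begin{lemma}
If $L=\A_m$, then part {\rm(b)} or {\rm(c)} of Proposition~$\ref{qp}$ holds.
\end{lemma}

\begin{proof}
By \cite[Theorem D]{LPS}, one of $T$ and $K$ stabilizes a set $\Delta$ of $k\le5$ points and contains $Y=\A_{m-k}$. If it is $T$, then $T=Y$ and $K$ is $k$-transitive, so $k\le2$ by \cite[Proposition 3.1]{PXY}.

Suppose that it is $K$. If $Y\le K_\b$, then $g$ normalizes $Y$, contrary to Lemma~\ref{types}. So $Y$ acts naturally on $\Ga(\a)$, and $K_\b$ contains $\A_{m-k-1}$. As $K_\b$ stabilizes $\Delta^g$, we get $|\Delta^g\setminus\Delta|\le1$. The set $\Delta\cap\Delta^g$ is invariant under $K=YK_\b$ and under $g$, and so is empty. Hence $k=1$ and $\Ga=\K_m$.
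\end{proof}

It remains to obtain a contradiction when $L$ is of Lie type over $\bbF_q$, where $q=p^f$. By (S1), the group $\Aut(L)$ has a faithful $\bbF_p$-module $M_0$ with $\dim M_0\le c(\log|K|)^4$.

If $L$ is classical, let $V$ be its natural module. When letting subgroups of $L$ act on $V$, we lift them to the quasisimple classical group without changing notation. Perfect subgroups and $p$-subgroups are lifted canonically. Any structure preserved by $K$ and $g$ is preserved by $L$. In particular:
\begin{enumerate}[(V1)]
\item no proper nonzero $\bbF_p$-subspace of $V$ is invariant under $K$ and $g$;
\item no proper extension of the field of scalars in $\End(V)$ is normalized by $K$ and $g$;
\item if $V$ is symplectic and $q$ is even, then no quadratic form polarizing to its form is invariant under $K$ and $g$.
\end{enumerate}

\begin{lemma}\label{char}
In types {\rm(I)} and {\rm(III)} we have $\ell=p$. In type {\rm(II)}, the group $Y$ is of Lie type in characteristic $p$. Moreover, $\dim M_0\le c(\log d)^8$.
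\end{lemma}

\begin{proof}
Suppose that $Y$ induces $\A_d$. By (S2), $L$ is classical of dimension at least $d-2$. Take $e$ as in Proposition~\ref{fact}(a), so that $e\ge2(d-2)/5$. The primitive prime divisors of $p^e-1$ are congruent to $1$ modulo $e$, and they are at most $d$. So there are at most two of them, and they contribute at most $d^8$ to $d!(d-1)!$. But they contribute at least $2^{\varphi(e)-2}/e$ to $p^e-1$, where $\varphi$ is Euler's function. This is impossible for large $d$.

Hence $\log|K|\le c(\log d)^2$, and the bound on $\dim M_0$ follows. Now (S2) deals with types (II) and (III). In type (I), $G_\a$ is transitive on the $d-1$ nontrivial characters of $E$, so $\ell\ne p$ would give $\dim M_0\ge d-1$.
\end{proof}

\subsection{Type (II)}

Put $P=Y_\b$. As $L$ is simple and $Y\le K<L$, the element $g$ does not normalize $Y$. Also
\begin{equation}\label{comm}
[Y,Y^g]\ne1,
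\end{equation}
for otherwise $YY^g$ would be normalized by $K=YK_\b$ and by $g$, and $L=YY^g$ would not be simple.

\begin{lemma}\label{bounded}
If $K$ has type {\rm(II)}, then $Y$ induces $\PSL_a(s)$ or $\Sp_{2a}(2)$ with $a>a_0$.
\end{lemma}

\begin{proof}
Suppose not. Then $s$ is large and $(\dim M_0)^2<s$. Write $P=U{:}J$, where $U=\bfO_p(P)$ and $J$ is a Levi complement. We have $F^*(H)\cong U$ and $\Cen_U(\Z(J))=1$.

\underline{Case 1}: $K^{[1]}=1$. Then $K$ is almost simple with socle $Y$, and $g$ normalizes $U=\bfO_p(K_\b)$. The group $\overline U=U/\Phi(U)$ is a vector space over $F=\End_P(\overline U)$. It has dimension $a-1$ for $\PSL_a(s)$, and dimension $1$ otherwise. The group $P/U$ lies between $\SL(\overline U)$ and $\GL(\overline U)$, and $K_\b/U\le\GaL(\overline U)$. In dimension $1$, the group $P/U$ has index at most $3$ in $F^\times$, and is the only cyclic subgroup of its order in $\GaL_1(F)$. So in all cases $g$ acts semilinearly on $\overline U$ and normalizes $P$.

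We claim that the automorphism of $P$ induced by $g$ extends to $Y$. The normalizer of $P$ in $\Aut(Y)$ induces all of $\GaL(\overline U)$. So it suffices to extend an automorphism $\theta$ of $P$ that is trivial on $\overline U$, and hence on $P/U$. After composing with conjugation by an element of $U$, we may assume that $\theta$ normalizes $\Z(J)$. It then normalizes, and hence centralizes, $J=\Cen_P(\Z(J))$. No $J$-composition factor of $\Phi(U)$ is isomorphic to $\overline U$, so $\theta=1$. This proves the claim.

Let $\tau\in\Aut(Y)$ be the extension. Then $g$ is a $P$-isomorphism from $M_0$ to the twist of $M_0$ by $\tau$. By Lemma~\ref{stein}, applied to the space of linear maps between these modules, it is a $Y$-isomorphism. Thus $g$ normalizes $Y$, a contradiction.

\underline{Case 2}: $K^{[1]}\ne1$. Then $(K^{[1]})^g$ induces a nontrivial normal subgroup of $H$, and it is centralized by $P^g$. So the image of $P^g$ in $H$ is a normal subgroup centralizing a minimal normal subgroup of $H$. The $p'$-part of the order of such a centralizer is at most $2(s+1)$ for $\PSU_3(s)$, and is $1$ otherwise. Hence the kernel of $P^g\to H$ contains an element of $\Z(J)^g\setminus\Z(Y^g)$, and with it $U^g$. The image is then a quotient of $J$, and has no nontrivial normal $p$-subgroup. Since $F^*(H)$ is a $p$-group, the image is trivial.

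Thus $P^g\le K^{[1]}$ centralizes $Y$. Lemma~\ref{stein}, applied to $Y^g$ acting on $\End(M_0)$, shows that $Y^g$ centralizes $Y$. This contradicts \eqref{comm}.
\end{proof}

\begin{lemma}
The group $K$ does not have type {\rm(II)}.
\end{lemma}

\begin{proof}
Suppose that it does. By Lemma~\ref{bounded}, $L$ is classical of large dimension. Take $e$ as in Proposition~\ref{fact}(a). As $|K|$ is divisible by a primitive prime divisor of $p^e-1$, we have $p^e\le s^a$ for $\PSL_a(s)$, and $e\le2a$ for $\Sp_{2a}(2)$. So $|V|\le s^{5a/2}$ or $|V|\le2^{4a}$ respectively. We regard $V$ as an $\bbF_p$-module.

\underline{Case 1}: $Y$ induces $\PSL_a(s)$. By (S5), $V=V_0\oplus V_1\oplus V_2$. Here $V_0$ is trivial, $V_1$ is a sum of natural modules in which $P$ fixes a point, and $V_2$ is a sum of their duals. There are at most two nontrivial summands in all. Replacing $V$ by its dual if necessary, we may assume that $V_1\ne0$. Put $D=P^{(\infty)}$, so that $[V_1,D]=V_1$.

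Suppose that $K^{[1]}\ne1$. As in Lemma~\ref{bounded}, the image of $D^g$ in $H$ centralizes $\bfO_p(H)$, and so is trivial. Hence $D^g$ centralizes $Y$. It acts trivially on $V_1\oplus V_2$, because the multiplicities are at most two, and so $[V,D^g]\le V_0$. Comparing orders, we find that there is only one nontrivial summand. Then $[V,Y^g]=[V,D^g]\le\Cen_V(Y)$, and by symmetry $[V,Y]\le\Cen_V(Y^g)$. So $Y$ and $Y^g$ commute, contrary to \eqref{comm}.

Thus $K^{[1]}=1$, and $g$ normalizes $D=K_\b^{(\infty)}$. The subspace $V_1$ is the smallest $D$-submodule such that the quotient has no composition factor dual to $\bfO_p(D)$. It is therefore invariant under $K=YK_\b$ and under $g$, and so $V=V_1$. Now $\End_D(V)=\End_Y(V)$. Hence $g$ normalizes this algebra, its centralizer $\GL_a(s)$, and $Y$. This is a contradiction.

\underline{Case 2}: $Y$ induces $\Sp_{2a}(2)$. Suppose that $K^{[1]}\ne1$. Then $K^{[1]}$ has a normal subgroup $Y_1=\Omega_{2a}^\pm(2)$, and the bound on $|V|$ forces $V=[V,Y]\oplus[V,Y_1]$. The element $g$ interchanges $Y_1$ and $P^{(\infty)}$, and so interchanges the two summands. This gives $L$ a subgroup of index $2$, which is impossible. Hence $K=Y$ and $K_\b=P=\mathrm O_{2a}^\pm(2)$. Let $W$ be the natural module. We show that $V$ is a direct sum of copies of $W$.

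Suppose that $W$ occurs once in $V$. By (S5), $V$ is the sum of a trivial module and one of the following: $W$, the orthogonal module of dimension $2a+1$, its dual, or the orthogonal module of dimension $2a+2$. In the second case $\Cen_V(Y)=\Cen_V(P')$, and in the other cases $[V,Y]=[V,P]$. By (V1), $V=W$.

Suppose that $W$ occurs twice, so that $V$ has no other composition factor. By (V1), a $Y$-submodule $W$ is not the socle of $V$ as a $P$-module. Hence $V=W\otimes\bbF_2^2$ as a $P$-module. Let $\nu\ne0$ be the nilpotent endomorphism of $\bbF_2^2$ whose image corresponds to the $Y$-submodule.

Take a transvection $x\in Y\setminus P$, acting on $W$ as $1+t$. The commutant of $\Cen_P(x)$ on $W$ is spanned by $1$ and $t$. So $x$ acts on $V$ as $1\otimes\mu_0+t\otimes\mu_1$, with $\mu_0,\mu_1\in\{1,1+\nu\}$. Let $y\in P$ be a transvection that does not commute with $x$. Since $x$ and $y$ are conjugate in $Y$, we have $\dim[V,x]=2$, and so $\mu_0=1$. The relation $(xy)^3=1$ then gives $\mu_1=1$. Thus $V=W\oplus W$ as a module for $Y=\langle P,x\rangle$.

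It follows that $\End_P(V)=\End_Y(V)$, so $g$ normalizes the centralizer $\GL(W)$ of this algebra. As $P$ preserves a unique nonzero alternating form on $W$, the element $g$ normalizes $Y$. This is a contradiction.
\end{proof}

\subsection{Types (I) and (III)}

Now $O=\bfO_p(K)\ne1$, with $O=E$ in type (I). By the Borel--Tits theorem, $K$ lies in a maximal parabolic subgroup $\Pi$. Let $U$ be the unipotent radical of $\Pi$.

\begin{lemma}
Case {\rm(b.1)} of Proposition~$\ref{fact}$ does not occur.
\end{lemma}

\begin{proof}
Let $\Pi$ fix $\langle u\rangle$, so that $\langle u\rangle^g\ne\langle u\rangle$. Let $r$ be the prime in (b.1), and let $S$ be a Sylow $r$-subgroup of $K$.

Suppose that $L$ is linear. Then $S$ is irreducible on $V/\langle u\rangle$ and on $U$, so $O=U$. In type (I) we may take $S\le K_\b$. Then $\langle u\rangle$ is the only $1$-space fixed by $K_\b$, and $g$ fixes it. In type (III), $O^g\le K$ consists of all transvections with center $\langle u\rangle^g$, and so moves $\langle u\rangle$. Both are impossible.

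In the other rows of Table~\ref{tab}, put $M=u^\perp/\langle u\rangle$. Then $[M,S]$ is nondegenerate of dimension $j\ge4$, and is irreducible over $\bbF_p$. Its perpendicular space $\Cen_M(S)$ contains no nonzero singular vector. So $K$ fixes no nonzero totally singular subspace of $M$, and hence $O\le U$.

We have $U\cong M$ in the orthogonal cases, and $U/\Z(U)\cong M$ in the symplectic case. The group $S$ acts nontrivially on $O$: in type (I) by Lemma~\ref{types}, and in type (III) because $O=F^*(K)$. Thus the image of $O$ in $M$ contains $[M,S]$.

In type (I) this excludes the symplectic case, as $O$ is abelian. In the orthogonal cases $[M,S]$ contains both singular and nonsingular nonzero vectors. So some but not all nonidentity elements of $O$ are long root elements. They are then not all conjugate in $\Aut(L)$, a contradiction.

In type (III), $O\le K_\b$ fixes $\langle u\rangle^g$. As $U$ is regular on the singular $1$-spaces outside $u^\perp$, we have $u^g\in u^\perp$. An element of $U$ with image $y\in M$ fixes $\langle u\rangle^g$ only if $y\perp u^g$. So $u^g$ gives a nonzero singular vector in $[M,S]^\perp$, a contradiction.
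\end{proof}

Thus (b.2) holds. Let $W$ be the $m$-space fixed by $\Pi$. Since $L=TK$, the group $K$ is transitive on the orbit $\Sigma$ of the vector or form fixed by $T$. As $T$ is transitive on the images of $W$, no member of $\Sigma$ is perpendicular to $W$ or vanishes on $W$. So $K$ is transitive on the nonzero vectors of $V/W^\perp\cong W^*$, and hence on those of $W$. In particular, $O=K\cap U$ and $K/O=K^W$.

Apply (S4) to $K^W$, writing $W=F^a$ and $s=|F|$. In type (III) these agree with the parameters in Theorem~\ref{WT}, and $K^W\trianglerighteq\SL_a(F)$. We let $F$ act on $V/W^\perp$ by adjoints.

The space $W$ is the only nonzero totally singular subspace fixed by $K$, because $O\ne1$ would centralize any other. So $G_\a$ normalizes $\Pi$, and is induced by semisimilarities fixing $W$.

\begin{lemma}
The dimension of $V$ is even.
\end{lemma}

\begin{proof}
Suppose not, so that $q$ is odd and $U'=\Z(U)=\Phi(U)$. The quotient $U/U'\cong W$ is irreducible for $K$. Hence $O=U$ or $O\le U'$.

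If $O=U$, then we are in the $\G_2$ case of Theorem~\ref{WT}(b). But there $|O:O'|=s^4$, whereas $|W|=s^2$.

If $O\le U'$, then $O$ centralizes $V/W$. We have $H^1(K^W,W)=0$. This follows from (S5), or from the presence of a normal $p'$-subgroup without fixed vectors. So $K$ fixes a complement to $W^\perp/W$ in $V/W$. This is impossible, since $\Sigma$ maps onto the set of all vectors outside $W^\perp/W$.
\end{proof}

Now $W^\perp=W$, and $x\mapsto x-1$ identifies $U$ with a group of additive maps $V/W\to W$. Such a map is uniquely a sum of $\s$-semilinear maps, with $\s\in\Aut(F)$. The $\s$-component affords the module $W\otimes W^\s$ for $\GL_a(F)$. Only elements $\s\in\mathrm{Gal}(F/\bbF_q)$ occur in $U$. In the unitary case, only those that are nontrivial on $\bbF_{q^2}$ occur. In the other cases $U$ contains the group $\Lambda$ of $F$-linear maps given by alternating $F$-bilinear forms on $V/W$.

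\begin{lemma}
The group $K$ does not have type {\rm(I)}.
\end{lemma}

\begin{proof}
Suppose that it does, so that $K_\b$ acts faithfully on $W$.

Assume first that $a\ge2$, and put $C=K_\b^{(\infty)}$. If $C$ centralized $E$, it would be normalized by $K$ and $g$. So $C$ acts nontrivially on $E$, and by (S4) $E$ is a natural $C$-module, up to an automorphism of $C$. The inclusion $E\le U$ gives a nonzero invariant trilinear form on three such natural modules.

By Steinberg's tensor product theorem, the tensor product of two differently twisted natural modules is irreducible of dimension $a^2>a$. So the three twists agree, up to duality. For the large groups in (S4), the only invariant trilinear forms on natural and dual modules are the determinant forms for $\SL_3(F)$. Hence $C=\SL_3(F)$, $E=\Lambda$, and $L$ is not unitary.

Assume next that $a=1$, and put $C=K_\b\cap F^\times$. This has index at most $m\le\log_2s$ in $F^\times$, and it is the only cyclic subgroup of its order in $K_\b$. Consider a congruence modulo $|C|$ between sums involving at most four powers of $p$, with exponents taken modulo $\log_ps$. After multiplication by a power of $p$, every term is at most $s^{3/4}$, and so the congruence becomes an equality. It follows that $W\not\cong W^*$ as $\bbF_pC$-modules. It also follows that the components of $U$ belonging to different pairs $\{\s,\s^{-1}\}$ have no common composition factor.

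In both cases $g$ normalizes $C$, and $W$ and $V/W$ are nonisomorphic irreducible $\bbF_pC$-modules. By (V1), $V=W\oplus W'$ as a $C$-module, and $g$ interchanges $W$ and $W'$. The space $W'$ is totally singular, since it is not self-dual. The group $K_\b$ and the element $g$ normalize $\End_{\bbF_pC}(V)=F\times F$. They therefore normalize its subfield $F$ of self-adjoint elements. If $L$ is symplectic, they also preserve the quadratic form $\kappa$ that vanishes on $W$ and $W'$.

If $a=3$, then $E$ commutes with $F$. So $F=\bbF_q$ by (V2), and $L=\Sp_6(q)$. But then $E=\Lambda$ preserves $\kappa$, contrary to (V3).

Hence $a=1$. A primitive prime divisor of $s-1$ divides $|K|$, and so $|E|\ge s$ by Lemma~\ref{types}. The components of $U$ are $G_{\a\b}$-invariant and have order at most $s$. Thus $E$ is the component of a single pair $\{\s,\s^{-1}\}$, and $|E|=s$.

Identify $W$ and $W'$ with $F$, and parametrize $E$ by the coefficient $y\in F$ in the map $x\mapsto yx^\s$. An element of $G_{\a\b}$ acts on $W$ as $x\mapsto\lambda x^\tau$ and on $W'$ as $x\mapsto\nu\lambda^{-1}x^\tau$, with $\nu\in\bbF_q^\times$. It therefore acts on $E$ as $y\mapsto\nu^{-1}\lambda^{1+\s}y^\tau$. Transitivity on $E\setminus\{1\}$ gives
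\begin{equation}\label{trans}
F^\times=\bbF_q^\times\,(F^\times)^{1+\s}.
\end{equation}

Suppose that $L$ is not unitary. Then $E$ commutes with the fixed field of $\s$, so $\s$ generates $\mathrm{Gal}(F/\bbF_q)$ by (V2). In particular $\s\ne1$, and $E$ consists of alternating $\bbF_q$-forms. By (V3), $L$ is not symplectic. So $L=\POm_{2m}^+(q)$, and $m$ is even because $g\in L$ maps $W$ to a complement of $W$.

Thus in every case $\bbF_{q^2}\le F$, and $\s$ is nontrivial on $\bbF_{q^2}$. The right side of \eqref{trans} then consists of $(q+1)$th powers, a contradiction.
\end{proof}

\begin{lemma}
The group $K$ does not have type {\rm(III)}.
\end{lemma}

\begin{proof}
Suppose that it does. The group $O^g$ induces on $W$ all the $F$-transvections with a given center, or all those with a given axis. Call this center or axis $W_1$. Since $[V,O^g]\le W^g\le\Cen_V(O^g)$, we have
\[
W_1=[W,O^g]\le W\cap W^g\le\Cen_W(O^g)=W_1.
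\]
The subgroup $O\cap O^g$ has index $s^{a-1}$ in $O$, and it centralizes $W^g$. So $|[y,O]|\le s^{a-1}$ for some nonzero $y\in V/W$, and hence for all.

The group $[y,O]$ is invariant under the stabilizer of $y$ in $\SL_a(F)$. It must lie in the $F$-hyperplane $(Fy)^\perp$ of $W$, since otherwise it would properly contain that hyperplane. Thus each element of $O$, viewed as a form on $V/W$, vanishes on $Fy\times Fy$ for all $y$. By the independence of field automorphisms, each of its $\s$-components vanishes on the diagonal. So $O\le\Lambda$, and $L$ is not unitary.

If $a=2$, then $K^{(\infty)}$ centralizes $\Lambda$, contrary to $O=F^*(K)$. Hence $a\ge3$ and $O=\Lambda$. The equality $|O:O\cap O^g|=s^{a-1}$ now shows that $W_1$ is an $F$-hyperplane.

We claim that $H^1(K^W,U/O)=0$. For $a>a_0$ this follows from (S5), since $\SL_a(F)$ has no fixed vectors and no first cohomology on the composition factors of $U/O$.

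Let $a\le a_0$, so that $s$ is large. The $F$-structures of $W$ and $W^g$ agree on $W_1$, where both are given by the commutant of $K_\b^{(\infty)}$. Since $O$ acts $F$-linearly on $W^g$, the structure of $W^g/W_1$ agrees with that of $V/W$. Given $\delta\in F^\times$, choose an element of $K_\b\cap(K^g)^{(\infty)}$ with determinant $\delta$ on $W_1$. It acts on $W^g/W_1$ as $\delta^{-1}$, and hence on the dual space $W/W_1$ as $\delta$. So it has determinant $\delta^2$ on $W$. It follows that $K^W$ contains all square scalars. These form a normal $p'$-subgroup with no fixed vectors on $U/O$, and the claim follows.

By the claim, $K$ lies in the product of $O$ and a Levi subgroup of $\Pi$. So the $F$-structures on $W$ and $V/W$ extend to one on $V$ that is normalized by $K$. For this structure, $K^{(\infty)}$ is the solvable residual of the stabilizer of $W$ in a subgroup $\Omega_{2a}^+(F)$.

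The socle of $V$ as a $K_\b^{(\infty)}$-module is $W_1$, and its head is $W_1^*$. An endomorphism of this module that vanishes on $W_1$ is an $F$-linear map from the head to the socle. Hence the commutant of $K_\b^{(\infty)}$ is a commutative local algebra, and $F$ is its only subfield of order $s$. So $g$ normalizes $F$, and $F=\bbF_q$ by (V2).

If $L$ is orthogonal, then $W\cap W^g$ has codimension $1$ in $W$, which is impossible for $g\in L$. If $L$ is symplectic, then $K^{(\infty)}$ preserves a quadratic form polarizing to the symplectic form. It is the only such form preserved by $K_\b^{(\infty)}$, as the head of $V$ has no trivial factor. So $K$ and $g$ preserve it, contrary to (V3).
\end{proof}

All three types have been excluded, and Proposition~\ref{qp} follows.

\section{Proof of Theorem~\ref{main}}\label{s4}

Let $G=\Aut(\Ga)$, and let $N$ be the normal closure of $T$ in $G$. Then $N$ is perfect. Suppose that $N\ne T$, so that $K=N_\a\ne1$ and $N=TK$.

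Let $M$ be a maximal intransitive normal subgroup of $G$. As $T$ has no subgroup of index $2$, the group $M$ has at least three orbits. By \cite[Theorem 4.1]{Pr93}, $M$ is semiregular, and the quotient graph $\Ga_M$ is $(G/M,2)$-arc-transitive with the same valency as $\Ga$. In particular, $|M|$ is a proper divisor of $|T|$. Proposition~\ref{qp} applies to $\Ga_M$. Let $L$ be the socle of $G/M$ and put $R=N\cap M$, so that $N/R\cong L$.

\begin{lemma}
The group $R$ is solvable.
\end{lemma}

\begin{proof}
Let $S^k$ be a nonabelian chief factor of $G$ within $R$, with $S$ simple. It is not centralized by $N$, and so $T$ acts faithfully on it. Since $|S|<|T|$, Schreier's conjecture shows that $T$ permutes the $k$ factors faithfully. But $2^k$ divides $|T|$ and does not divide $k!$.
\end{proof}

\begin{lemma}
If $L\ne T$, then part {\rm(b)} or {\rm(c)} of Theorem~$\ref{main}$ holds.
\end{lemma}

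\begin{proof}
Here $L=\A_m$. Suppose that $N$ acts nontrivially on a chief factor of $G$ within $R$. By (S2), $p^{m-2}$ divides $|T|$ for some prime $p$. This is false if $T=\A_n$, since $n<m$. It is also false if $T$ is of Lie type, by (S1) and the inequality $m(T)\le m$.

So $R$ lies in the hypercenter of the perfect group $N$, and is central. Thus $N=\A_m$ or $2.\A_m$. Either $T$ or $K$ maps isomorphically onto a natural subgroup $\A_{m-1}$ or $\A_{m-2}$ of $L$. In $2.\A_m$, double transpositions lift to elements of order $4$. Hence $N=\A_m$.

If $\Ga_M=\K_m$, then $K=\A_{m-1}$ and $\Ga=\K_m$. Otherwise $T=\A_{m-k}$ with $k\in\{1,2\}$, and $N=TK$ says that $K$ is $k$-transitive.
\end{proof}

It remains to exclude $L=T$. In this case $N=R{:}T$ with $R\ne1$. Choose a chief factor $V=R/R_0$ of $N$, of order a power of a prime $p$. Since $N$ is perfect, $T$ acts faithfully on $V$. So $N/R_0=V{:}T$ is a primitive affine group on $V$. As $N=TK$ and $K\cap R=1$, the group $K$ acts faithfully and transitively on $V$, and contains no nontrivial translation. In particular $|K|\ge|V|$, so $d$ is large. We make two observations.
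\begin{enumerate}[(A1)]
\item A normal subgroup of $K$ with no proper subgroup of $p$-power index is trivial, because its orbits on $V$ have $p$-power length.
\item No abelian $p$-subgroup of $K$ is transitive on $V$. Such a group would be its own centralizer in $\mathrm{Sym}(V)$, yet it commutes with a nontrivial translation.
\end{enumerate}
Choose $g$ as in Lemma~\ref{types}. By (A1), $\ell=p$ in types (I) and (III).

\begin{lemma}
The group $K$ does not have type {\rm(II)}.
\end{lemma}

\begin{proof}
By (A1) and (S3), either $Y=\A_d$ and all its orbits on $V$ are natural, or $Y$ induces $\PSL_a(s)$ with $p\nmid s$. In the first case a $3$-cycle fixes more than half of $V$, which no nonidentity affine map does. In the second case $\dim V\ge d^{1/c}$ by (S2), contrary to $\log|V|\le\log|K|\le c(\log d)^2$.
\end{proof}

\begin{lemma}
The group $K$ does not have type {\rm(III)}.
\end{lemma}

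\begin{proof}
Let $K_1$ be the normal closure of $P=OO^g$ in $K$. We have $[K^{[1]},O^g]\le K^{[1]}\cap O^g\le O$. So $K_1/O$ is a central extension of $\PSL_a(s)$ by a $p'$-group. It is generated by $p$-elements, and hence is quasisimple. By (S3), it acts trivially on the set of $O$-orbits in $V$. Thus $O$ and $P$ have the same orbits. These form a partition invariant under $K$ and $g$. As $N$ is primitive on $V$, both $O$ and $O^g$ are transitive.

By (A2), $O$ is nonabelian, and so $P'=O\cap O^g$ by Theorem~\ref{WT}(b). The group $P$ acts by translations on the nonzero space $V/[V,P]$. This gives a $K_\b$-equivariant homomorphism $P\to V/[V,P]$ that is surjective on $O$ and on $O^g$. So $O/P'$ and $O^g/P'$ have a common nonzero quotient. But they are irreducible $K_\b$-modules, and they are not isomorphic, by the remarks after Theorem~\ref{WT}.
\end{proof}

\begin{lemma}
The group $K$ does not have type {\rm(I)}.
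\end{lemma}

\begin{proof}
Write $|E|=p^k$, and apply (S4) to $H\le\GL(E)$, so that $H\le\GaL_a(F)$. Every nontrivial normal subgroup of $H$ has a nontrivial characteristic subgroup that is a $p'$-group or is quasisimple of Lie type in characteristic $p$. By (A1) and (S3), $K^{[1]}=1$. So we may regard $K_\b$ as a normal subgroup of $H$.

By (S3), the normal subgroup $K_\b\cap\GL_a(F)$ acts trivially on the set of $E$-orbits in $V$. Hence $K$ induces a cyclic group on this set. There are $p^j$ orbits, and $j\ge1$ by (A2). Thus $K_\b$ induces a field automorphism of order $p$ on $F$.

In particular $p\mid k$, so $p^k-1$ has a primitive prime divisor $r$. Let $S$ be a Sylow $r$-subgroup of $H$. It is cyclic and irreducible on $E$. We have $S\le K_\b$. Indeed, if $a=1$ then $S=[S,K_\b]$, and if $a\ge2$ then $K_\b$ contains $H^{(\infty)}\ge S$.

The group $S$ stabilizes each $E$-orbit, and so fixes a point in each. As $S$ is irreducible on $E$, the $E$-orbits are regular, and the fixed point in each is unique. So
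\[
V=[V,S]\oplus\Cen_V(S),\qquad\dim[V,S]=k,\qquad\dim\Cen_V(S)=j,
\]
and $[V,S]$ is irreducible for $S$.

By the Frattini argument, $\Nor_K(S)\le K_\b$ is transitive on the affine space of fixed points of $S$. It acts there as a cyclic group of order $p^j$. A unipotent matrix of size $j+1$ has order $p^j$ only if $j=1$, or if $(p,j)=(2,2)$ and it is a single Jordan block. In either case $\Nor_K(S)$ leaves invariant just one subspace of $\Cen_V(S)$ of each dimension.

Since $k>2$, it follows that $V$ has at most one $K_\b$-submodule of each dimension. So $g$ fixes every $K_\b$-submodule. In particular, the proper nonzero subspace $\Cen_V(E)$ is invariant under $\langle K,g\rangle=N$. This contradicts the irreducibility of $V$.
\end{proof}

Hence $L\ne T$ whenever $N\ne T$, and the proof of Theorem~\ref{main} is complete.

\section{Proof of Corollaries~\ref{cor1} and~\ref{cor2}}\label{s5}

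In Corollary~\ref{cor1}, the group $T$ is normal in $G=\Aut(\Ga)$ by Theorem~\ref{main}. Its centralizer in the symmetric group is isomorphic to $\Nor_T(T_\a)/T_\a$, and part (a) follows.

If $C$ were transitive, then $T$ and $C$ would be regular, and $G$ would be quasiprimitive of holomorph simple or simple diagonal type. This is excluded by \cite{Pr93}. So $C$ is intransitive, which gives (b).

Let $T_1$ be a subgroup as in (c). By Theorem~\ref{main}, its normal closure is simple and transitive. It is not contained in $C$, and so it equals $T$. As $T$ is not alternating, $T_1=T$.

In Corollary~\ref{cor2}, an isomorphism between the graphs normalizes the action of $T$, by Corollary~\ref{cor1}(c). After composing it with an element of $T$, we may assume that it maps the vertex $X_1$ to the vertex $X_2$. The induced automorphism of $T$ then maps $(X_1,D_1)$ to $(X_2,D_2)$. The converse is clear.

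\end{document}
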